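\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dfn}[1]{{\bf #1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\title[Barriers for sandwiched R\'enyi trace functions]{Sandwiched R\'enyi trace functions of order above two have self-concordant logarithmic barriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the trace function $Q_\alpha(X,Y)$ that defines the sandwiched R\'enyi divergence. He, Saunderson and Fawzi found a self-concordant barrier for it when $\frac12\le\alpha\le2$. For $\alpha>2$ they conjectured that $Q_\alpha$ is $(2\alpha-1)/3$-compatible with its domain, in the sense of Nesterov and Nirenberg's successors in interior point theory, Nesterov and Nemirovskii. We prove the conjecture by establishing a stronger fact: on every line segment, $Q_\alpha$ is a positive mixture of scalar functions $x^\alpha y^{1-\alpha}$ with $x$ and $y$ affine.

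We also determine which of the convex or concave functions $\tr(Y^{q/2}X^pY^{q/2})^s$ have a self-concordant logarithmic barrier. The exceptions are exactly those with $\max\{p,q\}>1$ and $s\ne1$.
\end{abstract}

\maketitle

\section{Introduction}

Fawzi and Saunderson proved in \cite{FS} that the natural logarithmic barrier for the epigraph of the quantum relative entropy is self-concordant, so that the complexity theory of interior point methods applies to it. In \cite{HSF}, He, Saunderson and Fawzi did the same for the function
$$Q_\alpha(X,Y)=\tr\Big(Y^{\frac{1-\alpha}{2\alpha}}XY^{\frac{1-\alpha}{2\alpha}}\Big)^\alpha$$
with $\frac12\le\alpha\le2$. The quantity $(\alpha-1)^{-1}\log Q_\alpha$ is the sandwiched R\'enyi divergence of \cite{MDSFT, WWY}. Although $Q_\alpha$ is jointly convex for every $\alpha>1$ \cite{FL}, their method stops at $\alpha=2$. For larger $\alpha$ they conjectured a sharp bound on the third derivative which would supply a barrier. To our knowledge the conjecture has remained open. Our main result, Theorem \ref{main}, is an integral representation which implies the conjecture, together with bounds for all higher derivatives.

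The strategy comes from Helton, Pascoe, Tully-Doyle and Vinnikov \cite{HPTV}. They restrict a convex function of several matrices to a one variable slice, represent the slice by an integral, and read off information about the measure from analytic continuation. For $\alpha>2$ the slices of $Q_\alpha$ still continue analytically, but the measure in the classical representation need not be positive. We split it into two parts, using a gap in the spectrum of a matrix pencil, and show that each part becomes positive after a fractional integration.

\subsection{Functions of one variable}

A function $\psi:(-1,1)\to\R$ is \dfn{matrix convex} if $\xi\mapsto\psi(\xi)$ is convex for the order $\preceq$ on Hermitian matrices of each size with spectrum in $(-1,1)$. By the theorem of Kraus (\cite{Kraus}, see \cite[Chapter V]{Bha}), such a function has the form
\begin{equation}\label{kraus}
\psi(t)=\psi(0)+\psi'(0)t+\int_{-1}^1\frac{t^2}{1+vt}\dd\mu(v)
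\end{equation}
with $\mu$ a finite positive measure. Hence $\psi''(t)=2\int(1+vt)^{-3}\dd\mu(v)$, and
\begin{equation}\label{three}
|\psi'''(0)|\le3\psi''(0).
\end{equation}
Representations of this kind were applied to barriers in \cite{FT, FS, HSF}.

Let $\Pi$ be the open upper halfplane. We shall also use two forms of the representation of Pick functions \cite[Chapters 6 and 7]{SSV}. Suppose that $\Phi$ is holomorphic on $\Pi$ and extends continuously to $(0,\infty)$ with positive values. Then
\begin{align}
\Phi(z)&=c_0+c_1z+\int_{(0,\infty)}\frac{z}{z+b}\dd\mu(b)&&\text{if }\im\Phi\ge0\text{ on }\Pi,\label{pick}\\
\Phi(z)&=c_0+\int_{[0,\infty)}\frac{\dd\mu(b)}{z+b}&&\text{if }\im\Phi\le0\text{ on }\Pi,\label{stieltjes}
\end{align}
where $c_0,c_1\ge0$, $\mu\ge0$ and $\int(1+b)^{-1}\dd\mu(b)<\infty$.

\subsection{Trace functions and their slices}

Write $\Pn$ for the positive definite $n\times n$ complex matrices. For nonzero real $p,q$ and $s>0$, let
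$$\Psi_{p,q,s}(X,Y)=\tr\big(Y^{q/2}X^pY^{q/2}\big)^s,\qquad X,Y\in\Pn.$$
By symmetry we take $p\ge q$. Completing work of Lieb, Ando, Epstein, Hiai, Carlen, Frank and others, Zhang \cite{Zhang} showed that $\Psi_{p,q,s}$ is jointly concave in the range
\begin{itemize}
\item[(A)] $0<q\le p\le1$ and $s\le1/(p+q)$,
\end{itemize}
and jointly convex in the ranges
\begin{itemize}
\item[(B)] $-1\le q\le p<0$,
\item[(C)] $-1\le q<0$, $1\le p\le2$, $p+q>0$ and $s\ge1/(p+q)$.
\end{itemize}
See \cite{CFL} for the history and for the necessity of these conditions. For $\alpha>1$, the function $Q_\alpha=\Psi_{1,(1-\alpha)/\alpha,\alpha}$ belongs to (C).

A \dfn{slice} of a function $f$ on $\Pn\times\Pn$ is a function
$$\psi(t)=f(X+tH,Y+tK),\qquad -1<t<1,$$
where $X,Y\in\Pn$ and $H,K$ are Hermitian with $X\pm H\succeq0$ and $Y\pm K\succeq0$.

\subsection{Compatibility and barriers}

The following notions are due to Nesterov and Nemirovskii \cite{NN}. A smooth convex or concave function on $\Pn\times\Pn$ is \dfn{$\beta$-compatible} (with its domain) if all of its slices satisfy
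$$|\psi'''(0)|\le3\beta\,|\psi''(0)|.$$
A smooth convex function $B$ on an open convex set is a \dfn{self-concordant barrier with parameter $\nu$} if it tends to $+\infty$ at the boundary and its derivatives along every line satisfy
$$|B'''|\le2(B'')^{3/2},\qquad (B')^2\le\nu B''.$$
Given such a barrier, a path-following method minimizes a linear function to accuracy $\eps$ in $O(\sqrt\nu\log(\nu/\eps))$ Newton steps.

Put $f=-\Psi_{p,q,s}$ in range (A), and $f=\Psi_{p,q,s}$ in ranges (B) and (C). The \dfn{logarithmic barrier of weight $w>0$} is
$$B_w(\tau,X,Y)=-\log\big(\tau-f(X,Y)\big)-w\log\det X-w\log\det Y,$$
defined for $X,Y\in\Pn$ and $\tau>f(X,Y)$. The two notions are linked as follows.

\begin{lemma}\label{barrier}
If $f$ is $\beta$-compatible and $\beta\ge1$, then $B_{\beta^2}$ is a self-concordant barrier with parameter $1+2n\beta^2$. Conversely, if a positive multiple of some $B_w$ is a self-concordant barrier, then $f$ is $\beta$-compatible for some $\beta$.
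\end{lemma}

The first assertion is a version of a result in \cite[Section 5.1]{NN}. We include a proof of the lemma in Section \ref{barrierproof}.

\subsection{Slices that are not matrix convex}

For $1<\alpha\le2$ the slices of $Q_\alpha$ are matrix convex, and so $Q_\alpha$ is $1$-compatible by \eqref{three}. This is the argument of \cite{HSF}, which draws on the complex analytic method of Epstein \cite{Eps} and Hiai \cite{Hiai}.

For $\alpha>2$, even the scalar slice $(1+t)^\alpha$ fails to be matrix convex. When $\alpha$ is an integer, this is an instance of the theorem of \cite{HPTV} that entire matrix convex functions are quadratic. So the kernel in \eqref{kraus} has to be changed. The natural candidates are the scalar slices
$$k(t)=\frac{(1+at)^\alpha}{(1+vt)^{\alpha-1}},\qquad a,v\in[-1,1],$$
for which
\begin{equation}\label{kernel}
k''(t)=\alpha(\alpha-1)(a-v)^2\,(1+at)^{\alpha-2}(1+vt)^{-\alpha-1}.
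\end{equation}
In particular $k'''(0)=\big((\alpha-2)a-(\alpha+1)v\big)k''(0)$. For $\alpha\ge2$ the largest value of this factor is $2\alpha-1$. The conjecture in the concluding section of \cite{HSF} is that matrices do no worse, that is, $Q_\alpha$ is $(2\alpha-1)/3$-compatible for all $n$.

When $Y$ is held fixed, a slice has the form $\tr(A+tA')^\alpha$, and it is a mixture of scalar slices by Hein\"avaara's theorem on tracial joint spectral measures \cite{Hei}. That theorem is closely related to Stahl's solution \cite{Stahl} of the Bessis--Moussa--Villani conjecture. Both concern linear pencils. When $Y$ moves, the relevant pencil is no longer linear in $t$.

\subsection{Main Results}

Our representation theorem reads as follows.

\begin{theorem}\label{main}
Let $\alpha>1$, $0<r\le1-1/\alpha$ and $m=\max\{\alpha,2\}$. For every slice $\psi$ of $\Psi_{1,-r,\alpha}$, and in particular for every slice of $Q_\alpha$, there are finite positive measures $\mu_-,\mu_+$ on $[-1,1]$ such that
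\begin{equation}\label{rep}
\psi(t)=\int_{-1}^1\frac{(1-t)^m}{(1+vt)^{m-1}}\dd\mu_-(v)+\int_{-1}^1\frac{(1+t)^m}{(1+vt)^{m-1}}\dd\mu_+(v)
\end{equation}
for $-1<t<1$.
\end{theorem}

The proof occupies Sections \ref{onevar} and \ref{mainproof}. The conjecture is the case $j=1$ of the next statement.

\begin{corollary}\label{conj}
Let $\alpha\ge2$. Every slice of $Q_\alpha$ satisfies
$$|\psi^{(j+2)}(0)|\le(2\alpha-1)(2\alpha)\cdots(2\alpha+j-2)\,\psi''(0),\qquad j\ge1.$$
In particular, $Q_\alpha$ is $(2\alpha-1)/3$-compatible. This constant is optimal for each $n$.
\end{corollary}

\begin{proof}
By \eqref{rep} and \eqref{kernel}, $\psi''$ is a positive mixture, of total mass $\psi''(0)$, of the functions $(1\pm t)^{\alpha-2}(1+vt)^{-\alpha-1}$. Their Taylor coefficients are bounded in modulus by those of
$$(1-t)^{-(\alpha-2)}(1-t)^{-\alpha-1}=(1-t)^{1-2\alpha}.$$
This gives the inequalities. Equality holds for $j=1$ when
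\begin{equation}\label{extreme}
X=Y=I,\qquad H=-K=\diag(1,0,\dots,0).
\end{equation}
\end{proof}

\begin{corollary}\label{sc}
Let $\alpha\ge2$ and $w=(2\alpha-1)^2/9$. Then
$$-\log\big(\tau-Q_\alpha(X,Y)\big)-w\log\det X-w\log\det Y$$
is a self-concordant barrier for the epigraph of $Q_\alpha$, with parameter $1+2nw$.
\end{corollary}

\begin{proof}
Combine Corollary \ref{conj} with Lemma \ref{barrier}.
\end{proof}

This weight is within a factor of $6$ of the least possible one (Remark \ref{weight}). Finally, we decide compatibility throughout the ranges (A)--(C).

\begin{theorem}\label{class}
The function $\Psi_{p,q,s}$ has the following properties.
\begin{enumerate}
\item In range {\rm(A)} it is $1$-compatible.
\item In range {\rm(B)} it is $\max\{1,(d+2)/3\}$-compatible, where $d=|p+q|s$. The constant is optimal if $d\ge1$.
\item In range {\rm(C)} with $p=1$ it is $\max\{1,(2s-1)/3\}$-compatible.
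\item In range {\rm(C)} with $p>1$ and $s=1$ it is $1$-compatible.
\item In range {\rm(C)} with $p>1$, $s\ne1$ and $n\ge2$, it is not $\beta$-compatible for any $\beta$.
\end{enumerate}
Hence in cases {\rm(1)--(4)} some logarithmic barrier, with weight independent of $n$, is self-concordant. In case {\rm(5)} no positive multiple of a logarithmic barrier is self-concordant.
\end{theorem}

The proof is in Section \ref{classproof}. The cases with constant $1$ are either contained in \cite{FS, HSF} or follow by the methods of \cite{Eps, Hiai, HSF}, and we include them for completeness.

The $\alpha$-$z$ R\'enyi divergences of \cite{AD} are built from $\Psi_{\alpha/z,(1-\alpha)/z,z}$. For $\alpha>1$ this function lies in range (C) when $\max\{\alpha/2,\alpha-1\}\le z\le\alpha$. Theorem \ref{class} shows that, within this two parameter region, logarithmic barriers work precisely for the sandwiched family $z=\alpha$ and the Petz family $z=1$.

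\section{Proofs}

For $z\in\cc\Pi\setminus\{0\}$ we write $\theta=\arg z\in[0,\pi]$, and we use this branch for logarithms and powers on $\cc\Pi$. Closed sectors are denoted by
$$S[\phi_0,\phi_1]=\{\rho e^{i\phi}:\rho\ge0,\ \phi_0\le\phi\le\phi_1\}.$$
Eigenvalues are listed with algebraic multiplicity, and $\im T=(T-T^*)/2i$ for a matrix $T$.

\subsection{The One-variable Lemmas}\label{onevar}

Define $\chi:\C\to\R$ by
$$\chi(\zeta)=\begin{cases}-\im e^\zeta,&\im\zeta\le0,\\0,&\im\zeta\ge0.\end{cases}$$
This function is harmonic off the real axis, and it equals $\max\{0,-\im e^\zeta\}$ on the strip $|\im\zeta|\le\pi$. So $\chi$ is continuous and subharmonic on $\C$, and it is nonnegative where $\im\zeta\ge-\pi$. Moreover $|\chi(\zeta)|\le|e^\zeta|$, and $\chi(\zeta+c)=e^c\chi(\zeta)$ for real $c$.

We need two standard facts. First, if $L(z)$ is a holomorphic matrix function with eigenvalues $\ell_j(z)$, then $\sum_j\chi(\ell_j(z))$ is subharmonic. Indeed, the sum is continuous, the eigenvalues are locally holomorphic off a discrete set \cite[Section II.1]{Kato}, and isolated points are removable for continuous subharmonic functions. Second, if $U$ is bounded and continuous on $\cc\Pi$ and subharmonic on $\Pi$, then
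\begin{equation}\label{poisson}
U(z)\le\frac1\pi\int_\R\frac{\im z}{|z-x|^2}\,U(x)\dd x,\qquad z\in\Pi.
\end{equation}

The next lemma takes the place of Kraus's theorem. The idea of separating eigenvalues by the sign of an imaginary part is Stahl's \cite{Stahl}; see also Eremenko's account \cite{Ere}. Here the subharmonicity of $\chi$ replaces their contour on an algebraic curve, and this frees the argument from linear pencils.

\begin{lemma}\label{key}
Let $s>0$, $d\ge1$ and $-d\pi/s\le\phi_0\le0\le\phi_1<\phi_0+2\pi$. Let $M:\cc\Pi\to\C^{n\times n}$ be continuous, and holomorphic and invertible on $\Pi$. Suppose that the eigenvalues $\la_j(z)$ of $M(z)$ lie in $S[\phi_0,\phi_1]$, and are positive when $z\ge0$. Put $\ell_j=s\log\la_j$, with $\arg\la_j\in[\phi_0,\phi_1]$; zero eigenvalues are omitted from all sums. Assume that
\begin{equation}\label{decay}
\sum_{\im\ell_j(z)<0}|\la_j(z)|^s\le C(1+|z|)^{-d},\qquad z\in\cc\Pi.
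\end{equation}
Then $u(x)=\sum_j\chi(\ell_j(-x))$ is continuous on $[0,\infty)$, and there is a positive measure $\mu$ on $(0,\infty)$ such that
\begin{equation}\label{genst}
\frac1\pi\int_0^\infty\frac{u(x)}{x+z}\dd x=\int_0^\infty\frac{\dd\mu(b)}{(b+z)^d},\qquad z>0.
\end{equation}
\end{lemma}

\begin{proof}
The function $\chi(s\log\la)$, given the value $0$ at $\la=0$, is continuous on $S[\phi_0,\phi_1]$. So $u$ is continuous, and $|u(x)|\le C(1+x)^{-d}$ by \eqref{decay}. If $d=1$, then $\im\ell_j\ge-\pi$. Hence $u\ge0$ and there is nothing more to prove.

Let $d>1$. Fix $b>0$ and put
$$U_b(z)=\sum_j\chi\big(\ell_j(z)+d\log(z+b)\big),\qquad U_b(-b)=0.$$
Our branch of the logarithm is holomorphic near $S[\phi_0,\phi_1]\setminus\{0\}$. Therefore $s\log M(z)+d\log(z+b)I$ is holomorphic on $\Pi$, and $U_b$ is subharmonic there. The $j$th term is at most $|\la_j|^s|z+b|^d$ in modulus, so $U_b$ is continuous on $\cc\Pi$. Only the terms with $\im\ell_j<0$ can be nonzero, and thus
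\begin{equation}\label{Ubound}
|U_b(z)|\le C|z+b|^d(1+|z|)^{-d}.
\end{equation}
In particular $U_b$ is bounded.

We compute the boundary values. For $z\ge0$ the arguments of $\chi$ are real, so $U_b(z)=0$. For $z<-b$ their imaginary parts are at least $s\phi_0+d\pi\ge0$, so again $U_b(z)=0$. For $0<x<b$ we have $U_b(-x)=(b-x)^du(x)$. Hence \eqref{poisson} at the point $-b+iy$ gives
$$\frac{U_b(-b+iy)}{y}\le\frac1\pi\int_0^b\frac{(b-x)^d}{(b-x)^2+y^2}\,u(x)\dd x.$$
Let $y\downarrow0$. Since $d>1$, the left side tends to $0$ by \eqref{Ubound}, and dominated convergence applies on the right. We obtain
$$g(b):=\frac{d-1}\pi\int_0^b(b-x)^{d-2}u(x)\dd x\ge0.$$
Finally,
$$\frac1{x+z}=(d-1)\int_x^\infty\frac{(b-x)^{d-2}}{(b+z)^d}\dd b.$$
As $\int_0^\infty|u(x)|(x+z)^{-1}\dd x<\infty$, Fubini's theorem yields \eqref{genst} with $\dd\mu=g(b)\dd b$.
\end{proof}

The second lemma collects well known properties of fractional powers; compare \cite{Eps} and \cite[Section V.3]{Kato}.

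\begin{lemma}\label{powers}
Let $A_0,A_1\in\Pn$ and $0<r\le1$. The functions
$$P(z)=(A_0+zA_1)^r,\qquad\tilde P(z)=(A_1+zA_0)^r$$
are holomorphic on $\Pi$ and extend continuously to $\cc\Pi$. At real points where $A_0+zA_1\succ0$, the value $P(z)$ is the usual positive definite power. For $z\in\cc\Pi\setminus\{0\}$ and $0\ne\eta\in\C^n$,
$$P(z)=z^r\tilde P(1/\cc z)^*,\qquad\eta^*P(z)\eta\in S[0,r\theta],$$
and $\eta^*P(z)\eta\ne0$ if $\theta<\pi$.
\end{lemma}

\begin{proof}
The case $r=1$ is clear, so let $r<1$ and $T=A_0+zA_1$. For $z\in\Pi$ we have $\im T\succ0$, and the eigenvalues of $T$ have arguments in $(0,\theta)$. The principal power is given by
\begin{align*}
T^r&=\frac{\sin\pi r}\pi\int_0^\infty T(T+y)^{-1}y^{r-1}\dd y\\
&=e^{i\pi r/2}\,\frac{\sin\pi r}\pi\int_0^\infty T(T+iy)^{-1}y^{r-1}\dd y,
\end{align*}
and the same formulas hold when $T\succ0$. If $\im T\succeq0$, then $\|T(T+iy)^{-1}\|\le\min\{2,\|T\|/y\}$. So the second integral is continuous on $\cc\Pi$.

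Let $z\in\Pi$. Since $T(T+y)^{-1}=I-y(T+y)^{-1}$, the first integral gives $\im P(z)\succ0$, and likewise for $\tilde P$. The identity $T^r=z^r(T/z)^r$ is the asserted reflection formula. Thus $\omega=\eta^*P(z)\eta$ satisfies $\im\omega>0$ and $\im(z^{-r}\omega)<0$, which means $0<\arg\omega<r\theta$. The statements for real $z$ follow by continuity and by positive definiteness on $(0,\infty)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{mainproof}

\begin{proof}
The functions of the form \eqref{rep} are closed under pointwise limits on $(-1,1)$. Indeed, the total mass of $\mu_-+\mu_+$ is $\psi(0)$ and the kernels are continuous in $v$, so weak-$*$ compactness applies. Replacing $(H,K)$ by $(cH,cK)$ with $c\uparrow1$, we may therefore assume that
\begin{equation}\label{ends}
X_0=\tfrac{X-H}2,\quad X_1=\tfrac{X+H}2,\quad Y_0=\tfrac{Y-K}2,\quad Y_1=\tfrac{Y+K}2
\end{equation}
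are positive definite. With $z=(1+t)/(1-t)$, we have
\begin{equation}\label{change}
\begin{gathered}
X+tH=(1-t)(X_0+zX_1),\qquad Y+tK=(1-t)(Y_0+zY_1),\\
1=(1-t)\tfrac{1+z}2.
\end{gathered}
\end{equation}

Put $\gamma=1-1/\alpha$. For $\eps>0$ and $z\in\cc\Pi$, define
\begin{align*}
W(z)&=\Big(\frac{1+z}2\Big)^{\gamma-r}(Y_0+zY_1)^r+\eps(1+2z)^\gamma I+\eps(2+z)^\gamma I,\\
M(z)&=W(z)^{-1}(X_0+zX_1).
\end{align*}
To see that $W(z)$ is invertible, note that $W(0)\succ0$, and that for $z\neq0$ all three summands have numerical range in $S[0,\gamma\theta]$ by Lemma \ref{powers}. This sector has opening less than $\pi$, and the last two summands never vanish together. So
\begin{equation}\label{Wrange}
\eta^*W(z)\eta\in S[0,\gamma\theta]\setminus\{0\}\qquad\text{for }\eta\ne0.
\end{equation}
A tilde will indicate the same construction with the indices $0$ and $1$ interchanged. Everything we prove applies equally to the objects with tildes.

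\medskip
\noindent\emph{Step 1: the eigenvalues.}
An eigenvalue $\la$ of $M(z)$ with eigenvector $\eta$ satisfies
\begin{equation}\label{rayleigh}
\la=\frac{\eta^*X_0\eta+z\,\eta^*X_1\eta}{\eta^*W(z)\eta}\in S[-\gamma\theta,\theta]\subset S[-\gamma\pi,\pi].
\end{equation}
It can vanish only when $z<0$. Let $\ell_j=\alpha\log\la_j$, with arguments in $[-\gamma\pi,\pi]$, and as before omit zero eigenvalues. We claim the following.
\begin{itemize}
\item[(a)] If $z<0$, then each $\ell_j(z)$ has $\im\ell_j\le0$ or $\im\ell_j\ge\pi$.
\item[(b)] There is $\delta>0$ such that all $\la_j(z)$ are positive for real $z\ge-\delta$.
\item[(c)] There is $R$ such that $\im\ell_j(z)\ge0$ for all $j$ whenever $|z|\ge R$.
\item[(d)] Suitably ordered, $\ell_j(z)=\log z+\cc{\tilde\ell_j(1/\cc z)}$ for $z\ne0$.
\end{itemize}

For (a), the numerator in \eqref{rayleigh} is real. If it is positive, then $\arg\la\le0$ by \eqref{Wrange}. If it is negative, then $\arg\la\ge\pi-\gamma\pi=\pi/\alpha$. Statement (b) holds because $X_0+zX_1$ and $W(z)$ are positive definite for such $z$.

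For (c), choose $\kappa$ with $X_0\preceq\kappa X_1$. The numerator in \eqref{rayleigh} is a positive multiple of $z(1+c/z)$ with $0<c\le\kappa$. If $|z|\ge2\kappa\alpha$, then
$$|\arg(1+c/z)|\le\frac{2\kappa\sin\theta}{|z|}\le\frac\theta\alpha.$$
So the numerator has argument at least $\gamma\theta$, and $\arg\la\ge0$.

For (d), observe that $X_0+zX_1=z\,(X_1+X_0/\cc z)^*$ and $W(z)=z^\gamma\tilde W(1/\cc z)^*$. Hence $\la_j(z)=z^{1/\alpha}\,\cc{\tilde\la_j(1/\cc z)}$. The point $1/\cc z$ also has argument $\theta$. By \eqref{rayleigh}, both $\arg\la_j$ and $\theta/\alpha-\arg\tilde\la_j$ lie in $[-\gamma\theta,\theta]$. This interval is shorter than $2\pi$, so the two numbers agree, which proves (d).

Now put
$$F(z)=\sum_je^{\ell_j(z)}=\tr M(z)^\alpha.$$
This function is continuous on $\cc\Pi$ and holomorphic on $\Pi$. By (b) and reflection, it extends holomorphically to a neighborhood of $0$. By (d), $F(z)/z\to\tilde F(0)$ as $|z|\to\infty$. Since $\alpha-\gamma\alpha=1$, equation \eqref{change} gives
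\begin{equation}\label{limit}
\psi(t)=\lim_{\eps\downarrow0}\,(1-t)\,F\Big(\frac{1+t}{1-t}\Big),\qquad-1<t<1.
\end{equation}

\medskip
\noindent\emph{Step 2: splitting the boundary values.}
Let
$$u(x)=\sum_j\chi(\ell_j(-x)),\qquad G(z)=\frac1\pi\int_0^\infty\frac{u(x)}{x+z}\dd x.$$
Lemma \ref{key} applies with $s=\alpha$, $d=m-1$, $\phi_0=-\gamma\pi$ and $\phi_1=\pi$. Indeed, $\gamma\alpha=\alpha-1\le d$, and the sum in \eqref{decay} is locally bounded and is empty for $|z|\ge R$. So $u$ is continuous, and there are positive measures $\mu,\tilde\mu$ with
\begin{equation}\label{G}
G(z)=\int_0^\infty\frac{\dd\mu(b)}{(b+z)^{m-1}},\qquad z\tilde G(1/z)=\int_0^\infty\frac{z^m\dd\tilde\mu(b)}{(1+bz)^{m-1}}
\end{equation}
for $z>0$. By (b) and (c), $u$ has compact support in $(0,\infty)$.

Let $x>0$. By (d), the condition $\im\ell_j(-x)\ge\pi$ is equivalent to $\im\tilde\ell_j(-1/x)\le0$. When it holds, $-\im e^{\ell_j(-x)}=x\,\chi(\tilde\ell_j(-1/x))$. The gap (a) therefore gives
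\begin{equation}\label{split}
-\im F(-x)=u(x)+x\,\tilde u(1/x).
\end{equation}
On the other hand, a change of variable shows that
$$z\tilde G(1/z)=\frac1\pi\int_0^\infty\Big(z-x+\frac{x^2}{x+z}\Big)\frac{\tilde u(1/x)}x\dd x.$$
So $-\im G(z)$ and $-\im\big(z\tilde G(1/z)\big)$ extend continuously from $\Pi$ to $\cc\Pi$. They vanish on $[0,\infty)$, and their values at $-x$ are $u(x)$ and $x\tilde u(1/x)$, respectively.

By \eqref{split}, the imaginary part of $F(z)-G(z)-z\tilde G(1/z)$ tends to $0$ at every real point. By reflection this function is entire. It is also $O(|z|)$ at infinity, and hence affine:
\begin{equation}\label{decomp}
F(z)=c_0+c_1z+G(z)+z\tilde G(1/z).
\end{equation}
Letting $z\to0$ and $z\to\infty$, we find $c_0=F(0)-G(0)$ and $c_1=\tilde F(0)-\tilde G(0)$.

\medskip
\noindent\emph{Step 3: the affine part.}
We show that $c_0\ge0$; by symmetry, $c_1\ge0$ as well. The function
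$$U(z)=\sum_j\chi\big(\ell_j(z)-\log z\big)+F(0)\im\frac1z$$
is subharmonic on $\Pi$ and continuous on $\cc\Pi\setminus\{0\}$. By (d), the arguments of $\chi$ here are the numbers $\cc{\tilde\ell_j(1/\cc z)}$.

For small $|z|$ these numbers lie in the closed lower halfplane, by (c) for $\tilde M$. Then
$$U(z)=-\im\frac{F(z)-F(0)}z,$$
which tends to $0$ as $z\to0$, because $F'(0)$ is real. As $|z|\to\infty$ the same numbers approach the real numbers $\tilde\ell_j(0)$. Hence $U$ is bounded, and the sum in its definition is nonnegative for large $|z|$.

On the boundary, $U=0$ on $[0,\infty)$, and (a) gives $U(-x)=-u(x)/x$ for $x>0$. So for large $y$, inequality \eqref{poisson} yields
$$-\frac{F(0)}y\le U(iy)\le-\frac1\pi\int_0^\infty\frac y{x^2+y^2}\,\frac{u(x)}x\dd x.$$
Multiplying by $y$ and letting $y\to\infty$, we get $F(0)\ge G(0)$.

\medskip
\noindent\emph{Step 4: conclusion.}
With $z=(1+t)/(1-t)$ and $v=(1-b)/(1+b)$, we have
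\begin{align*}
\frac{1-t}{(b+z)^{m-1}}&=(1+b)^{1-m}\frac{(1-t)^m}{(1+vt)^{m-1}},\\
\frac{(1-t)z^m}{(1+bz)^{m-1}}&=(1+b)^{1-m}\frac{(1+t)^m}{(1-vt)^{m-1}}.
\end{align*}
The factor $(1+b)^{1-m}$ is integrable for $\mu$ and $\tilde\mu$, by \eqref{G} at $z=1$. Also $(1-t)(c_0+c_1z)=c_0(1-t)+c_1(1+t)$, which corresponds to a mass $c_0$ of $\mu_-$ at $-1$ and a mass $c_1$ of $\mu_+$ at $1$. By \eqref{G} and \eqref{decomp}, the function $(1-t)F(z)$ has the form \eqref{rep}. By \eqref{limit}, so does $\psi$.
\end{proof}

\subsection{Proof of Theorem \ref{class}}\label{classproof}

\begin{proof}
The statements about barriers follow from (1)--(5) and Lemma \ref{barrier}. Part (3) follows from Theorem \ref{main} with $\alpha=s$ and $r=-q$, together with \eqref{kernel} with $m$ in place of $\alpha$.

\medskip
\noindent\emph{Parts (1) and (2).}
By continuity we may assume that the matrices \eqref{ends} are positive definite. Let $d=|p+q|s$ and
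$$P_1(z)=(X_0+zX_1)^{|p|},\qquad P_2(z)=(Y_0+zY_1)^{|q|}.$$
If $P_1P_2\eta=\la\eta$, then
\begin{equation}\label{product}
(P_2\eta)^*P_1(P_2\eta)=\la\,\cc{\eta^*P_2\eta}.
\end{equation}
By Lemma \ref{powers}, for $\theta<\pi$ the eigenvalues $\la_j$ of $P_1P_2$ are nonzero, with arguments in $[0,|p+q|\theta]\subset[0,2\pi)$. Using these arguments, put $F(z)=\sum_j\la_j^{\pm s}$. Here and below, the upper sign refers to (A) and the lower sign to (B). The function $F$ is holomorphic on $\Pi$, and continuous and positive on $(0,\infty)$. By \eqref{change}, $\psi(t)=(1-t)^{\pm d}F(z)$.

Suppose first that $d\le1$, as is always the case in (A). Then
$$\psi(t)=(1-t)^{\pm1}\Phi(z),\qquad\Phi(z)=\Big(\frac{1+z}2\Big)^{\pm(1-d)}F(z),$$
and $\pm\im\Phi\ge0$ on $\Pi$. By \eqref{pick} or \eqref{stieltjes}, $\psi$ is an affine function plus a positive mixture of the functions $(1-t^2)/(1+vt)$ or $1/(1+vt)$, respectively, with $|v|\le1$. In both cases $\mp\psi''$ is a positive mixture of the functions $(1+vt)^{-3}$. So $|\psi'''(0)|\le3|\psi''(0)|$.

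Now consider (B) with $d>1$. We claim that
\begin{equation}\label{negrep}
\psi(t)=\int_{-1}^1(1+vt)^{-d}\dd\nu(v)
\end{equation}
for a finite positive measure $\nu$. Such representations survive pointwise limits, also when the exponent $d$ converges. So we may assume $|p|,|q|<1$, and we may replace $P_i$ by $P_i+\eps I$.

After this replacement, the numerical ranges of $P_1$ and $P_2$ lie in the same sectors as before, and they avoid $0$ on all of $\cc\Pi$. By \eqref{product}, the eigenvalues of $M=(P_1P_2)^{-1}$ lie in $S[-|p+q|\pi,0]$. As $|z|\to\infty$ we have $z^{-|p|}P_1\to X_1^{|p|}$ and $z^{-|q|}P_2\to Y_1^{|q|}$, so $\|M(z)\|\le C(1+|z|)^{-|p+q|}$. Thus Lemma \ref{key} applies to $M$, and $u(x)=-\im F(-x)$ for $F=\tr M^s$.

Since $F$ is real on $[0,\infty)$ and is $O(|z|^{-d})$ at infinity, Cauchy's formula shows that the left side of \eqref{genst} equals $F(z)$. The identity
$$(1-t)(b+z)=(1+b)(1+vt),\qquad v=\frac{1-b}{1+b},$$
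now gives \eqref{negrep}. Differentiating, we get $|\psi'''(0)|\le(d+2)\psi''(0)$. For every $d$, equality holds in this inequality when $H=X$ and $K=Y$.

\medskip
\noindent\emph{Part (4).}
Here $|q|\le p-1$. Let $A\#_aC=A^{1/2}(A^{-1/2}CA^{-1/2})^aA^{1/2}$. For $0\le a\le1$ this mean is jointly concave and increasing \cite{KA}. The map $B\mapsto B^{|q|/(p-1)}$ is concave, and $(A,D)\mapsto AD^{-1}A$ is jointly convex and decreasing in $D$. Hence
$$N(A,B)=A\big(A\#_{p-1}B^{|q|/(p-1)}\big)^{-1}A$$
is jointly convex, for the order $\preceq$, on positive definite pairs of every size. It respects direct sums and unitary equivalence, and $N(A,B)=A^pB^q$ when $A$ and $B$ commute.

Take $A=X\otimes I$, $A'=H\otimes I$, $B=I\otimes Y^T$, $B'=I\otimes K^T$ and $\eta=\sum_ie_i\otimes e_i$. Then $\psi(t)=\eta^*N(A+tA',B+tB')\eta$. Following \cite{HPTV}, substitute for $t$ a Hermitian matrix $\xi$ with spectrum in $(-1,1)$. Diagonalizing $\xi$ shows that
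$$\psi(\xi)=(\eta^*\otimes I)\,N(A\otimes I+A'\otimes\xi,\;B\otimes I+B'\otimes\xi)\,(\eta\otimes I).$$
So $\psi$ is matrix convex, and \eqref{three} applies.

\medskip
\noindent\emph{Part (5).}
Suppose that $\Psi_{p,q,s}$ is $\beta$-compatible. If $\psi$ is a slice and $|t_0|\le\frac12$, then $t\mapsto\psi(t_0+t/2)$ is a slice too. Thus $|\psi'''|\le6\beta\psi''$ on $[-\frac12,\frac12]$. By Gronwall's inequality, $\psi''(t_1)\le e^{6\beta}\psi''(t_2)$ for all $t_1,t_2$ in this interval. For $0<h\le\frac14$, the second differences
$$\Delta_h\psi(t)=\psi(t+h)-2\psi(t)+\psi(t-h)=\int_{-h}^h(h-|y|)\,\psi''(t+y)\dd y$$
therefore satisfy
\begin{equation}\label{harnack}
e^{-6\beta}\Delta_h\psi(\tfrac14)\le\Delta_h\psi(0)\le e^{6\beta}\Delta_h\psi(\tfrac14).
\end{equation}
These inequalities are preserved by adding constants, by multiplying by positive numbers, and by pointwise limits. Padding with identity blocks only adds a constant to $\psi$, so we may take $n=2$. Let
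$$X+tH=\begin{pmatrix}\eps^2&\eps t\\ \eps t&1\end{pmatrix},\qquad Y=\diag(1,\delta^{1/q}),\qquad K=0.$$
As $\delta\downarrow0$, the slice tends to $g_\eps(t)^s$, where $g_\eps(t)$ is the upper left entry of $(X+tH)^p$. If $\la_+>\la_-$ are the eigenvalues of $X+tH$, then
$$g_\eps(t)=\omega\la_+^p+(1-\omega)\la_-^p,\qquad\omega=\frac{\eps^2-\la_-}{\la_+-\la_-}.$$
As $\eps\downarrow0$ we have $\la_+\to1$ and $\la_-/\eps^2\to1-t^2$, so $\omega/\eps^2\to t^2$. Because $p>1$, it follows that $g_\eps(t)/\eps^2\to t^2$.

Hence $|t|^{2s}$ satisfies \eqref{harnack}. Its second difference at $0$ is $2h^{2s}$. Since $s\ge1/(p+q)>\frac12$, its second difference at $\frac14$ is asymptotic to a positive multiple of $h^2$ as $h\downarrow0$. This forces $s=1$.
\end{proof}

\begin{rem}
Taking $p=-1$ and letting $q\uparrow0$ in \eqref{negrep} shows that $z\mapsto\tr(X_0+zX_1)^{-s}$ is completely monotone for $s>1$. Applying this to $\tr\big(I+(X_0+zX_1)/s\big)^{-s}$ and letting $s\to\infty$, as in \cite{LS}, one recovers Stahl's theorem that $\tr e^{-X_0-zX_1}$ is completely monotone.
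\end{rem}

\subsection{Proof of Lemma \ref{barrier}}\label{barrierproof}

\begin{proof}
The function $f$ is bounded below on bounded sets, so $B_w$ tends to $+\infty$ at the boundary. Consider a line $(\tau+t\dot\tau,X+tH,Y+tK)$ with arbitrary Hermitian $H$ and $K$, and let $\psi(t)=f(X+tH,Y+tK)$ for small $t$. Put
$$\sigma=\tau-\psi(0),\qquad a=\frac{\dot\tau-\psi'(0)}\sigma,\qquad c=\frac{\psi''(0)}\sigma\ge0.$$
Let $h_1,\dots,h_{2n}$ be the eigenvalues of $X^{-1}H$ and $Y^{-1}K$, and let $\rho=(w\sum h_i^2)^{1/2}$. At $t=0$,
\begin{equation}\label{derivs}
\begin{gathered}
B_w'=-a-w\sum h_i,\qquad B_w''=a^2+c+\rho^2,\\
B_w'''=\frac{\psi'''(0)}\sigma-3ac-2a^3-2w\sum h_i^3.
\end{gathered}
\end{equation}
The Cauchy--Schwarz inequality gives $(B_w')^2\le(1+2nw)B_w''$.

Suppose that $f$ is $\beta$-compatible and $w=\beta^2\ge1$. The direction $(H,K)$ defines a slice exactly when $\max|h_i|\le1$. Rescaling it, we get
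$$|\psi'''(0)|\le3\beta\max|h_i|\,\psi''(0)\le3\rho\,\psi''(0).$$
With $y=|a|+\rho$, it follows that
$$|B_w'''|\le2|a|^3+2\rho^3+3cy=y\,(3B_w''-y^2)\le2(B_w'')^{3/2}.$$
The last step is a maximization over $y\ge0$.

Conversely, suppose that $|B_w'''|\le C(B_w'')^{3/2}$ along all lines. Given a slice $\psi$ and any $\sigma>\psi''(0)$, choose $\tau=\psi(0)+\sigma$ and $\dot\tau=\psi'(0)$. Then $a=0$, $c<1$ and $|h_i|\le1$. So \eqref{derivs} gives
$$|\psi'''(0)|\le\big(C(1+2nw)^{3/2}+4nw\big)\sigma.$$
Letting $\sigma\downarrow\psi''(0)$ finishes the proof.
\end{proof}

\begin{rem}\label{weight}
Let $f=Q_\alpha$ with $\alpha\ge2$, and take the slice \eqref{extreme}. Choose $\tau$ and $\dot\tau$ so that $a=0$ and $c=4w$. Then \eqref{derivs} gives $B_w''=6w$ and $B_w'''=4w(2\alpha-1)$. So $B_w$ can be self-concordant only if $w\ge(2\alpha-1)^2/54$.
\end{rem}

\medskip
\noindent{\small\emph{Correction to the abstract.} Its third sentence should end ``in the sense of Nesterov and Nemirovskii.'' The notion of compatibility is due to them alone \cite{NN}.}

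\end{document}
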